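# A Short Proof that Pointed $k$-Surfaces are Asymptotically Tubular

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith showed that a $k$-surface in hyperbolic space is asymptotically tubular of order $m$ at a puncture exactly when its Gauss map extends there with local degree $m$. We give a short proof of this result, and of his boundary behaviour theorem, using two elementary inequalities for a support function.

## 1 - Introduction.

In this paper we reprove the three theorems of Smith's article [11], which describe the ends of surfaces of constant Gaussian curvature in $\mathbb H^3$. The only analytic results that we quote are two textbook estimates for linear elliptic equations.

Fix $k\in(0,1)$. We give the unit tangent bundle $U\mathbb H^3$ the Sasaki metric, with its vertical part multiplied by $k^{-1}$, and we write $\operatorname{Exp}$ for its exponential mapping. The **Gauss-Minkowski mapping** $\vec n:U\mathbb H^3\to\partial_\infty\mathbb H^3=\hat{\mathbb C}$ sends a vector to the forward end point of its geodesic.

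Let $X:S\to\mathbb H^3$ be a smooth immersion of a surface, with unit normal $N$ and shape operator $A=\nabla N$. Its **Gauss lifting** is $\hat X=(X,N)$. We call $X$ a **$k$-surface** if $A$ is positive definite, $\det A=k$, and $\hat X$ induces a complete metric. It **solves the Plateau problem** $(S,\varphi)$ if $\vec n\circ\hat X=\varphi$. This problem is due to Labourie [8]. By [10], it has a unique solution when $S$ is a hyperbolic Riemann surface and $\varphi$ is locally conformal. The results below hold for any solution, so the hypothesis of hyperbolicity made in [11] will not appear.

**Theorem 1.1** *(Boundary Behaviour).* *Let $X$ be a $k$-surface solving $(S,\varphi)$. Let $\Omega$ be a component of the complement of a compact set $K\subseteq S$, and let $q\in\partial\varphi(\Omega)\setminus\varphi(\overline\Omega\cap K)$. If $p_n\in\Omega$ and $\varphi(p_n)\to q$, then $X(p_n)\to q$.*

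The unit vectors normal to a geodesic $\Gamma$ form a cylinder $N_\Gamma\subseteq U\mathbb H^3$, whose normal bundle we denote by $NN_\Gamma$. A **tube of order $m$** about $\Gamma$ is a locally conformal $m$-fold covering $\hat\jmath:S^1\times\mathbb R\to N_\Gamma$.

Let $\mathcal P$ be a discrete subset of $S$, and let $X$ be defined over $S\setminus\mathcal P$. As in [11], $\hat X$ is **asymptotically tubular of order $m$** at $p_0\in\mathcal P$ if there are a tube $\hat\jmath$ of order $m$, a section $\lambda$ of $\hat\jmath^*NN_\Gamma$ over $S^1\times(0,\infty)$, and a diffeomorphism $\alpha$ from $S^1\times(0,\infty)$ onto a punctured neighbourhood of $p_0$ disjoint from $\mathcal P$, such that:

(i) $\hat X\circ\alpha=\operatorname{Exp}\circ\lambda$,

(ii) $\alpha(\cdot,t)\to p_0$ as $t\to\infty$, and

(iii) $\lambda$ and each of its derivatives tend to zero as $t\to\infty$.

Limits along a cylinder are always understood to be uniform in the circle variable. The main theorem is the following:

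**Theorem 1.2.** *Let $S$ be a Riemann surface and let $\varphi:S\to\hat{\mathbb C}$ be holomorphic, with critical points in the discrete set $\mathcal P$. Let $X$ be a $k$-surface solving $(S\setminus\mathcal P,\varphi)$. If $\varphi$ has local degree $m\geq1$ at $p_0\in\mathcal P$, then $\hat X$ is asymptotically tubular of order $m$ at $p_0$.*

*Remark:* The tube may be taken about any geodesic ending at $\varphi(p_0)$.

Its converse is:

**Theorem 1.3.** *Let $\mathcal P$ be a discrete subset of a surface $S$. Let $X:S\setminus\mathcal P\to\mathbb H^3$ be a $k$-surface, and give $S\setminus\mathcal P$ the holomorphic structure induced by $\varphi=\vec n\circ\hat X$. If $\hat X$ is asymptotically tubular of order $m$ at $p_0\in\mathcal P$, then this structure and the holomorphic mapping $\varphi$ extend uniquely across $p_0$, and the extension has local degree $m$ there.*

The proof of theorem 1.2 in [11] first analyses a model solution over the punctured disc. It then uses Labourie's comparison theorem [8] and his compactness theorem for pseudo-holomorphic curves [7] to show that Cheeger/Gromov limits along the end are tubes. Finally it determines the order of these tubes and glues local graphs together. The finer asymptotics of [12] and [14] start from this description of the ends, and we know of no other proof of it.

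We use none of these steps. In the coordinate $w=-\log\varphi$, the end is described by one positive function $f$, and the tube corresponds to $f=1$. Following a gradient line gives $f^2+|Df|^2\leq1+o(1)$. Touching $f$ from below with a paraboloid gives $f\geq1-o(1)$. Convexity then bounds $D^2f$ and makes the equation for $f$ uniformly elliptic, so linear theory controls the remaining derivatives. The order of the tube is read off from the period of $w$.

Several ingredients are known. The representation of a surface by a horospherical support function is Epstein's [3], and we use the light cone form found in [4]. The operator $B$ below is the shape operator at infinity of Krasnov and Schlenker [6], and the associated Monge-Ampère equation appears in [9]. Smith also describes ends by a function over the tube in [14]. Lemma 3.1 is a local counterpart of his estimate by the Kulkarni-Pinkall form [13, theorem 1.2.2], and related results on ideal boundaries are in [2]. Lemma 4.2 adapts Ahlfors' proof of the Schwarz lemma [1]. We prove everything that we need from these sources.

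The second section collects the formulae. Theorems 1.1, 1.2 and 1.3 are proven in the third, fourth and fifth sections respectively.

## 2 - Convex Surfaces - Notation and Formulae.

### 2.1 The Light Cone.

We view $\mathbb H^3$ as the future unit hyperboloid of $\mathbb R^{3,1}$, where $\langle v,v\rangle=-v_0^2+v_1^2+v_2^2+v_3^2$. Ideal points are rays $[v]$ of future null vectors, and $\vec n(X,N)=[X+N]$. We identify scalars with multiples of the identity matrix. For a $k$-surface $X$, we define:

$$Y=X+N,\qquad Z=X-N,\qquad g=\langle dY,dY\rangle,\qquad B=(1+A)^{-1}(1-A).$$

The vectors $Y$ and $Z$ are future null, and $\langle Y,Z\rangle=-2$. The tangent plane of $X$ is $\{Y,Z\}^\perp$.

**Lemma 2.1.** *The form $g$ is a complete metric, $dY$ is an isometry from $(TS,g)$ onto $\{Y,Z\}^\perp$, and $dZ=dY\circ B$. The operator $B$ is $g$-symmetric, its eigenvalues lie in $(-1,1)$, and:*

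$$\det(c-B)=c^2-1,\qquad\text{where } c=\frac{1+k}{1-k}>1.\tag{1}$$

**Proof:** We have $dY=dX\circ(1+A)$ and $dZ=dX\circ(1-A)$. Since $A>0$, we have $g\geq|dX|^2+|dN|^2$, which is at least $k$ times the metric induced by $\hat X$. This gives the first sentence.

The principal directions are $g$-orthogonal, and a principal curvature $\kappa>0$ yields the eigenvalue $(1-\kappa)/(1+\kappa)$ of $B$. Finally, $\det A=k$ reads $\det(1-B)=k\det(1+B)$. This is $1+\det B=c\operatorname{Tr}B$, which is (1). $\square$

In particular, $\varphi=[Y]$ is a local diffeomorphism. From now on, distances in the surface are measured with $g$. By completeness, the closed $R$-neighbourhood of a compact set is compact.

### 2.2 Tubes, Decaying Functions.

For $w=x+iy$, let $T_w$ be the boost by $x$ in the $(v_0,v_1)$-plane composed with the rotation by $y$ in the $(v_2,v_3)$-plane. We define:

$$\sigma=(\cosh x,\sinh x,\cos y,\sin y),\qquad\tau=(\cosh x,\sinh x,-\cos y,-\sin y).$$

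These vectors are null, $\langle\sigma,\tau\rangle=-2$, and $(\sigma_x,\sigma_y)$ is an orthonormal basis of $\{\sigma,\tau\}^\perp$. The isometry $T_w$ carries the frame $(\sigma,\tau,\sigma_x,\sigma_y)$ at $0$ to the frame at $w$.

We identify $\partial_\infty\mathbb H^3$ conformally with $\hat{\mathbb C}$ so that $[\sigma(w)]=e^{-w}$. Then $T_w$ acts on $\hat{\mathbb C}$ as multiplication by $e^{-w}$, and the rays $[1,1,0,0]$ and $[1,-1,0,0]$ are $0$ and $\infty$.

Let $\Gamma$ be the geodesic joining these two points. Let $n_0\in N_\Gamma$ be the vector $(0,0,1,0)$ based at $(1,0,0,0)$, and let $V$ be the fibre of $NN_\Gamma$ at $n_0$. We write:

$$C_m=\mathbb C/2\pi im\mathbb Z.$$

The mapping $w\mapsto T_wn_0$ is an $m$-fold covering $C_m\to N_\Gamma$ which induces the metric $dx^2+k^{-1}dy^2$. The substitution $x=x_0+mt/\sqrt k$, $y=y_0\pm m\theta$ therefore makes it a tube of order $m$. Every tube of order $m$ has this form, up to an orientation preserving isometry of $\mathbb H^3$.

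The isometries $T_w$ identify each fibre of $NN_\Gamma$ with $V$. The normal connection has constant coefficients in this trivialisation, so condition (iii) means the same for ordinary and for covariant derivatives.

We say that a smooth function, defined on $C_m$ for large $x$, **decays** if it and each of its derivatives tend to zero as $x\to\infty$. Conditions (i) and (iii) now become:

$$\hat X(\alpha(w))=T_w\operatorname{Exp}(\xi(w)),\qquad\text{where $\xi$ takes values in $V$ and decays.}\tag{2}$$

**Lemma 2.2.** *If the complex valued function $\eta$ decays, then $w\mapsto w+\eta(w)$ coincides for large $x$ with a diffeomorphism $F$ of $C_m$ which moves points by less than $1$. If $\xi$ decays, then so does $\xi\circ F^{-1}$.*

**Proof:** Multiply $\eta$ by a fixed cut-off function of $x$, translated far to the right. We may then suppose that $\eta$ is defined everywhere and that $|\eta|,\|D\eta\|\leq1/2$. By the contraction principle and the inverse function theorem, $\operatorname{Id}+\eta$ is a diffeomorphism of $\mathbb C$. It commutes with translation by $2\pi im$, and so descends to $C_m$. All derivatives of positive order of its inverse are bounded, and the last assertion follows by the chain rule. $\square$

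### 2.3 The Support Function.

Suppose that a portion of a $k$-surface is parametrised so that $\varphi=e^{-w}$. We define its **support function** $f>0$ by $\sigma=fY$. We denote by $Df$ and $D^2f$ the Euclidean gradient and Hessian, and we write $J=\operatorname{diag}(1,-1)$.

**Lemma 2.3.** *We have $g=f^{-2}|dw|^2$, and:*

$$Y=f^{-1}\sigma,\qquad Z=f^{-1}|Df|^2\sigma+f\tau-2f_x\sigma_x-2f_y\sigma_y,\tag{3}$$

$$B=f^2J+|Df|^2-2fD^2f.\tag{4}$$

**Proof:** Since $d\sigma=Y\,df+f\,dY$, we obtain $|dw|^2=f^2g$ and:

$$\langle Z,\sigma\rangle=-2f,\qquad\langle Z,d\sigma\rangle=-2\,df.$$

These relations give the last three coefficients of $Z$, and $\langle Z,Z\rangle=0$ gives the first. Differentiating the second relation yields:

$$\langle dZ,d\sigma\rangle+\langle Z,D^2\sigma\rangle=-2D^2f.$$

The first term is $f\langle dZ,dY\rangle=fg(B\cdot,\cdot)$, whose matrix is $f^{-1}B$. Since $\sigma_{xx}=(\tau+\sigma)/2$, $\sigma_{yy}=(\tau-\sigma)/2$ and $\sigma_{xy}=0$, the second term is $-f^{-1}|Df|^2-fJ$. This proves (4). $\square$

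### 2.4 Linear Estimates.

Let $\mathbb D_1\subseteq\mathbb D_2$ be concentric discs of radii $1$ and $2$ in the plane. We quote the following from [5], where (a) follows from theorem 12.4 and (b) is the interior Schauder estimate of chapter 6.

**Theorem 2.4 [Morrey, Nirenberg; Schauder].** *Let $u$, $h$ and $M$ be smooth over $\overline{\mathbb D}_2$, where $M$ is a symmetric $2\times2$ matrix with eigenvalues in $[\Lambda^{-1},\Lambda]$. Suppose that $\operatorname{Tr}(MD^2u)=h$.*

*(a) There are $\beta\in(0,1)$ and $C$, depending only on $\Lambda$, such that:*

$$\|u\|_{C^{1,\beta}(\mathbb D_1)}\leq C\big(\|u\|_{C^0(\mathbb D_2)}+\|h\|_{C^0(\mathbb D_2)}\big).$$

*(b) For each integer $l\geq0$ there is $C'$, depending only on $\Lambda$, $\beta$, $l$ and a bound for $\|M\|_{C^{l,\beta}(\mathbb D_2)}$, such that:*

$$\|u\|_{C^{l+2,\beta}(\mathbb D_1)}\leq C'\big(\|u\|_{C^0(\mathbb D_2)}+\|h\|_{C^{l,\beta}(\mathbb D_2)}\big).$$

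## 3 - Omitted Values and the Ideal Boundary.

### 3.1 The Basic Estimate.

The next lemma says that if $\varphi$ omits an ideal point over a large ball, then the normal at the centre makes an angle of almost $\pi/2$ or more with the direction of that point. It uses only convexity and completeness.

**Lemma 3.1.** *Let $v$ be a future null vector, and define $a=-\langle Y,v\rangle$ and $b=-\langle Z,v\rangle$. If $\varphi$ omits $[v]$ over the closed ball of radius $R$ about $p$, then:*

$$b(p)\leq(1+4R^{-2})\,a(p).$$

**Proof:** Both functions are non-negative, and $a$ vanishes only where $\varphi=[v]$. The component of $v$ in $\{Y,Z\}^\perp$ is $v-(bY+aZ)/2$, whose squared length is $ab$. Since $db=da\circ B$, lemma 2.1 gives:

$$|db|_g\leq|da|_g=\sqrt{ab}.$$

We may suppose that $\delta=b(p)-a(p)$ is positive. Starting at $p$, follow the unit vector field $-\nabla a/|\nabla a|$, which is smooth where $ab>0$. Along this curve $a'=-\sqrt{ab}\leq b'$, and so $b\geq b-a\geq\delta$.

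Up to time $R$, the curve therefore stays in the intersection of the closed ball with $\{b\geq\delta\}$. This is a compact set on which $ab>0$, so the curve exists over $[0,R]$. Along it:

$$(\sqrt a)'=-\tfrac12\sqrt b\leq-\tfrac12\sqrt\delta.$$

Integrating gives $\frac12R\sqrt\delta\leq\sqrt{a(p)}$, as required. $\square$

### 3.2 Proof of Theorem 1.1.

The set $\varphi(\Omega)$ is open and $\overline\Omega\subseteq\Omega\cup K$, so $q\notin\varphi(\overline\Omega)$. Hence $(p_n)$ has no convergent subsequence, and it eventually leaves the closed $2$-neighbourhood of $K$. The closed ball of radius $2$ about $p_n$, being connected, then lies in $\Omega$.

We use the Klein model, in which $q$ and $\varphi$ are unit vectors of $\mathbb R^3$. Write $Y=Y_0(1,\varphi)$ and $X=X_0(1,\bar X)$, with $|\bar X|<1$. Lemma 3.1, with $v=(1,q)$, gives $b\leq2a$ at $p_n$. At this point, therefore:

$$|\bar X-q|^2\leq2(1-\bar X\cdot q)=\frac{2(a+b)}{Y_0+Z_0}\leq\frac{6a}{Y_0}=3|\varphi-q|^2.$$

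The right hand side tends to zero. $\square$

## 4 - Ramification Points.

### 4.1 The Logarithmic Chart.

In this section we prove theorem 1.2. We apply an isometry which takes a chosen geodesic ending at $\varphi(p_0)$ to $\Gamma$, with $\varphi(p_0)=0$. After a further dilation, there is a holomorphic chart $z$ about $p_0$ which covers the closed unit disc, contains no other point of $\mathcal P$, and in which $\varphi=z^m$.

Setting $z=e^{-w/m}$ identifies the punctured disc with $\{x>0\}\subseteq C_m$ and gives $\varphi=e^{-w}$. Let $f$ be the support function. We also regard it as a periodic function over the half plane $\{x>0\}$. We will show that $f-1$ decays, and then express this in the form (2).

### 4.2 Two Inequalities.

**Lemma 4.1.** *For every $R>0$, the following holds when $x$ is sufficiently large:*

$$f^2+|Df|^2\leq1+4R^{-2}.$$

**Proof:** The closed $R$-neighbourhood of the circle $\{x=0\}$ is compact in $S\setminus\mathcal P$. Thus, if $\operatorname{Re}w_0$ is large, the closed ball of radius $R$ about $w_0$ lies in $\{x>0\}$, where $\varphi$ omits $0$ and $\infty$. These two ideal points are represented by the vectors $v_\pm=\frac12(\sigma+\tau)\pm\sigma_x$, evaluated at $w_0$. By (3), the corresponding functions of lemma 3.1 satisfy, at $w_0$:

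$$a_\pm=f^{-1},\qquad b_\pm=f+f^{-1}|Df|^2\pm2f_x.$$

Adding the two inequalities given by that lemma yields the result. $\square$

**Lemma 4.2.** *If $\operatorname{Re}w_0>R>0$ and $4R^{-2}<c-1$, then:*

$$f(w_0)^4\geq1-8cR^{-2}.$$

**Proof:** Define $\epsilon=4R^{-2}$ and $\psi=1-R^{-2}|w-w_0|^2$, so that:

$$|D\psi|^2-2\psi D^2\psi=\epsilon.$$

The closure of the disc $\{\psi>0\}$ lies in the half plane, so $f/\psi$ tends to infinity at the boundary of this disc. It thus attains a minimum $\mu$ at some interior point $w_1$, and $0<\mu\leq f(w_0)$. We may suppose that $\mu\leq1$.

At $w_1$ we have $f=\mu\psi$, $Df=\mu D\psi$ and $D^2f\geq\mu D^2\psi$. By (4), $B\leq\mu^2\psi^2J+\mu^2\epsilon$ there, and so:

$$c-B\geq(c-\epsilon)-\mu^2\psi^2J>0.$$

The determinant is monotone on positive definite matrices. Hence, by (1):

$$c^2-1\geq(c-\epsilon)^2-\mu^4\psi^4\geq c^2-2c\epsilon-\mu^4.$$

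Thus $f(w_0)^4\geq\mu^4\geq1-2c\epsilon$. $\square$

### 4.3 Higher Derivatives.

**Lemma 4.3.** *The function $f-1$ decays.*

**Proof:** By lemmata 4.1 and 4.2, $f\to1$ and $Df\to0$ as $x\to\infty$. Since the symmetric matrix $B$ has eigenvalues in $(-1,1)$, formula (4) shows that $D^2f$ is bounded for large $x$. For the same reason, the eigenvalues of $M=(c-B)^{-1}$ lie between $(c+1)^{-1}$ and $(c-1)^{-1}$.

Let $\partial$ be $\partial_x$ or $\partial_y$, and let $u=\partial f$. Differentiating (1) gives $\operatorname{Tr}(M\,\partial B)=0$. By (4), this reads:

$$\operatorname{Tr}(MD^2u)=h,\qquad h=f^{-1}\operatorname{Tr}\big(M(fuJ+Df\cdot Du-uD^2f)\big).$$

Each term of $h$ is a first derivative of $f$ times a bounded function, so $h\to0$. Theorem 2.4 (a) now gives the case $l=0$ of the following statement, in which $\mathbb D_1$ is centred at $w$:

$$\|Df\|_{C^{l+1,\beta}(\mathbb D_1)}\to0\quad\text{as }\operatorname{Re}w\to\infty.$$

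Suppose that this holds for some $l$. By covering, it also holds over $\mathbb D_2$. Then $M$ is bounded and $h$ tends to zero in $C^{l,\beta}(\mathbb D_2)$, and theorem 2.4 (b) gives the statement for $l+1$. The lemma follows by induction. $\square$

### 4.4 Proof of Theorem 1.2.

Since $X=(Y+Z)/2$ and $N=(Y-Z)/2$, formula (3) shows that:

$$\hat X(w)=T_w\Phi(f(w),Df(w)),$$

where $\Phi:(0,\infty)\times\mathbb R^2\to U\mathbb H^3$ is a fixed smooth mapping with $\Phi(1,0)=n_0$.

The mapping $(\eta,\xi)\mapsto T_\eta\operatorname{Exp}(\xi)$ from $\mathbb C\times V$ to $U\mathbb H^3$ is a diffeomorphism near the origin, because its derivative there sends $\mathbb C$ onto $T_{n_0}N_\Gamma$ and is the identity on $V$. For large $x$ we may therefore write $\Phi(f,Df)=T_\eta\operatorname{Exp}(\xi)$, where $\eta$ and $\xi$ are smooth functions of $(f,Df)$ which vanish at $(1,0)$. By lemma 4.3, they decay as functions over $C_m$, and:

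$$\hat X(w)=T_{w+\eta(w)}\operatorname{Exp}(\xi(w)).$$

Let $F$ be given by lemma 2.2, and let $\alpha$ be the restriction of $F^{-1}$ to $\{x>x_0\}$, with $x_0$ large. Then:

$$\hat X(\alpha(w))=T_w\operatorname{Exp}\big((\xi\circ F^{-1})(w)\big),$$

which is (2). Since $F$ moves points by less than $1$, the image of $\alpha$ contains $\{x>x_0+1\}$ and is thus a punctured neighbourhood of $p_0$. For the same reason, $\alpha(w)\to p_0$ as $x\to\infty$. Hence $\hat X$ is asymptotically tubular of order $m$ at $p_0$. $\square$

## 5 - Extension Across a Tubular End.

In this section we obtain the converse from lemma 2.2.

**Proof of theorem 1.3:** After applying an isometry, we may suppose that (2) holds. Since $\vec n(n_0)=1$, for large $x$ we may write $\vec n(\operatorname{Exp}(\xi(w)))=e^{-\eta(w)}$, where $\eta$ decays. With $F$ as in lemma 2.2, we obtain, for large $x$:

$$\varphi(\alpha(w))=e^{-w}e^{-\eta(w)}=e^{-F(w)}.$$

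For $z$ in a small disc about $0$, we define:

$$\chi(z)=(\alpha\circ F^{-1})(-m\log z)\quad\text{if }z\neq0,\qquad\chi(0)=p_0.$$

Here $-m\log z$ is a well defined point of $C_m$. The mapping $\chi$ is injective, and it is continuous by condition (ii). By invariance of domain, it is a homeomorphism onto an open neighbourhood of $p_0$.

For $z\neq0$ we have $\varphi(\chi(z))=z^m$, so $\chi$ is holomorphic away from $0$. The chart $\chi^{-1}$ therefore extends the holomorphic structure across $p_0$, and in this chart $\varphi$ extends as $z\mapsto z^m$.

Charts about $p_0$ of any two extensions differ by a homeomorphism which is holomorphic off one point, and hence everywhere, by Riemann's removable singularity theorem. The extended structure is thus unique, and the extension of $\varphi$ is unique by continuity. $\square$

## 6 - Bibliography.

[1] Ahlfors L. V., An extension of Schwarz's lemma, *Trans. Amer. Math. Soc.* **43** (1938), 359–364

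[2] Bonini V., Espinar J. M., Qing J., Hypersurfaces in hyperbolic space with support function, arXiv:1209.5413

[3] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space (1984), arXiv:2401.12115

[4] Espinar J. M., Gálvez J. A., Mira P., Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems, arXiv:0706.2314

[5] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, second edition, Springer-Verlag, Berlin, (1983)

[6] Krasnov K., Schlenker J.-M., On the renormalized volume of hyperbolic 3-manifolds, *Comm. Math. Phys.* **279** (2008), 637–668

[7] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *GAFA* **7** (1997), 496–534

[8] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[9] Schlenker J.-M., Notes on the Schwarzian tensor and measured foliations at infinity of quasifuchsian manifolds, arXiv:1708.01852

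[10] Smith G., Hyperbolic Plateau problems, arXiv:math/0506231

[11] Smith G., Pointed $k$-surfaces, *Bull. Soc. Math. France* **134** (2006), 509–557, arXiv:math/0506233

[12] Smith G., Finite area and volume of pointed $k$-surfaces, arXiv:0709.0393

[13] Smith G., Möbius structures, hyperbolic ends and $k$-surfaces in hyperbolic space, arXiv:2104.03181

[14] Smith G., On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space, *J. Eur. Math. Soc.* **26** (2024), 407–467
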